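\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sub}[theorem]{}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\lift}[1]{\widehat{\mathcal{#1}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\EXT}{\operatorname{EXT}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fin}{\operatorname{fin}}
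\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A finiteness theorem for the lifting functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For varieties with a Cox ring, Perling constructed a right adjoint of sheafification, the lifting
functor, and showed that it preserves the coherence of torsion free sheaves. For every good
quotient by a linearly reductive group scheme and every coherent sheaf, we compute the first
degree in which a right derived functor of lifting is not coherent. In particular, we characterize
the sheaves with coherent lifting. If the ambient space is smooth, we also determine when
coherence fails in infinitely many degrees. For toric sheaves we express the answer in terms of
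the fan and give a finite test for each single degree.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field and $W$ a separated scheme of finite type over $K$ with
an action of an affine group scheme $H$ of finite type. We make two assumptions.
\begin{itemize}
\item $H$ is linearly reductive. It need not be connected or reduced.
\item $\hat{X} \subseteq W$ is an invariant open subset which has a good quotient
$\pi: \hat{X} \rightarrow X$.
\end{itemize}
Restricting to $\hat{X}$ and taking invariants defines an exact functor
$\sh{F} \mapsto \widetilde{\sh{F}}$ from $H$-equivariant quasi-coherent sheaves on $W$ to
quasi-coherent sheaves on $X$, called {\em sheafification}. The basic example is the
{\em Cox case}. There $W$ is a normal affine variety whose coordinate ring is a Cox ring of $X$,
the group $H$ is diagonalizable with character group $\Cl(X)$, and
$\pi_* \sh{O}_{\hat{X}} = \bigoplus_{\alpha \in \Cl(X)} \sh{O}(\alpha)$. This includes the
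quotient presentation of toric varieties from \cite{Cox}.

In the Cox case, Perling \cite[Theorems 3.8 and 4.4]{Perling} proved that the {\em lifting
functor} $\sh{E} \mapsto \lift{E} = \bigoplus_\alpha \Hom(\sh{O}(-\alpha), \sh{E})$ is right
adjoint to sheafification, and that it sends torsion free (respectively reflexive) coherent
sheaves to finitely generated torsion free (respectively reflexive) modules. He also showed by
examples that neither the lifting of a torsion sheaf nor the right derived modules
$\lift{E}^{(i)}$ need be finitely generated. Barakat and Lange-Hegermann \cite{BLH} used the
adjunction to present coherent sheaves as a Serre quotient of finitely generated modules, and
noted that for $\mathbb{P}^1$ this quotient has no section functor. For finite generation in the
case of reflexive sheaves and gradings by Cartier divisors see also \cite{KW}.

Our purpose is to replace Perling's sufficient condition by an exact formula, which covers the
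derived functors and needs only the two assumptions above. The fiber over a point $x \in X$,
closed or not, has a smallest nonempty invariant closed subset $\Omega_x$, its closed orbit. Let
$Y_x$ be the closure of $\Omega_x$ in $W$. We call $x$ {\em stable} if $\Omega_x$ is the whole
fiber, and we call a point of $W$ {\em polystable} if it lies in some $\Omega_x$. In the Cox
case, $x$ is stable if and only if $X$ is $\Q$-factorial at $x$. Put
\begin{equation}\label{kappa}
\kappa(x) :=
\begin{cases}
\codim\big(\{w \in Y_x \mid w \text{ is not polystable}\}, Y_x\big) - 1 & \text{if $x$ is stable,}\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
where the empty set has infinite codimension. We prove the following for every coherent sheaf
$\sh{E}$ on $X$.
\begin{enumerate}
\item The first degree in which coherence fails is (Theorem \ref{main})
\begin{equation*}
\inf\{i \mid \lift{E}^{(i)} \text{ is not coherent}\}
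= \inf_{x \in X} \big(\depth \sh{E}_x + \kappa(x)\big).
\end{equation*}
In particular, $\lift{E}$ is coherent if and only if $\kappa(x) \geq 1$ for all associated points
$x$ of $\sh{E}$.
\item If $W$ is a smooth variety, then almost all $\lift{E}^{(i)}$ are coherent if and only if
$\sh{E}_x$ has finite injective dimension whenever $\kappa(x) < \infty$ (Theorem \ref{large}).
\end{enumerate}
As consequences, we find exactly which quotients of varieties satisfy Perling's coherence theorem
(Corollary \ref{serre}) and exactly when there is a section functor for coherent sheaves
(Corollary \ref{section}). We do not give a general criterion for a single degree beyond the
first failure. Example \ref{nonlocal} shows that none exists in terms of the stalks of $\sh{E}$.

For trivial $H$, the formula is Grothendieck's finiteness theorem \cite[VIII.2.1]{SGA2} for the
open immersion $\hat{X} \rightarrow W$. See \cite{Faltings, Kollar} for refinements of that
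theorem and \cite{AB, DZ, Takahashi} for related results on complexes. These results start from a
coherent object. They do not apply directly here, because $\lift{E}^{(i)}$ can fail to be
coherent already on $\hat{X}$. We therefore first prove coherence over the stable points
(Proposition \ref{stable}) and compute the depth of the derived lifting at every point of $W$
(Proposition \ref{depth}). The latter computation is modeled on the way Helm and Miller
\cite[\S 3]{HM} study another right adjoint, the \v{C}ech hull, through its effect on
indecomposable injectives.

The lifting functor was introduced for the study of toric sheaves, and in Section
\ref{toricsection} we return to these. There $\kappa$ is read off from the simplicial cones of
the fan, and the finite generation of each single $\lift{E}^{(i)}$ is decided by finitely many
complexes of finite-dimensional vector spaces.

\section{Preliminaries}

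\begin{sub}
Sheaves are quasi-coherent, varieties are integral, points are scheme-theoretic, and
$\inf \emptyset = \infty$. For a point $w$ we write $\overline{w}$ for its closure and $\dim w$
for the dimension of $\overline{w}$. If $Y \subseteq W$ is closed and equidimensional and
$w \in Y$, then $\codim(w, Y) = \dim Y - \dim w = \dim \sh{O}_{Y, w}$. The codimension of an
arbitrary subset of $Y$ is the infimum of this number over its points.
\end{sub}

\begin{sub}\label{modules}
A {\em chart} is an affine open subset $\Spec R \subseteq X$ together with its preimage
$\Spec S$, so that $R = S^H$. For $x \in \Spec R$ we write $(R_x, \m_x, k(x))$ for the local ring
and $S_x = S \otimes_R R_x$. We regard $\Spec S_x$ as a subset of $W$.

An $(H, S)$-module is an $S$-module with a compatible rational $H$-action. It is the union of its
finitely generated $(H, S)$-submodules, and it is the direct sum $M = \bigoplus_\lambda M_\lambda$
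of its isotypic components, where $\lambda$ runs through the simple $H$-modules. If $M$ is
finitely generated, then it is a quotient of $V \otimes_K S$ for a finite-dimensional $H$-module
$V$, and each $M_\lambda$ is finitely generated over $R$. For fixed $V$ and $\lambda$, only
finitely many $\mu$ occur in $V \otimes \lambda$. Applying this to $V^*$, we see that $\lambda$
occurs in $V \otimes \mu$ for only finitely many $\mu$.
\end{sub}

\begin{sub}\label{invariant}
A subset is {\em invariant} if it is preserved by $H(K)$. An invariant closed subset $Y$ of $W$
or of $\Spec S_x$ underlies a closed $H$-subscheme, namely the schematic image of $H \times Y$
under the action. Indeed, a function on $H \times Y$ which vanishes on every $\{h\} \times Y$ is
nilpotent. The map $\pi$ is surjective and sends invariant closed subsets of $\hat{X}$ to closed
subsets.
\end{sub}

\begin{sub}\label{closedorbit}
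Let $L$ be a field containing $k(x)$, let $A = S_x \otimes_{R_x} L$, and let
$\varepsilon: A \rightarrow A^H = L$ be the Reynolds operator. As $\varepsilon$ kills every proper
$H$-ideal, $\{a \mid \varepsilon(aA) = 0\}$ is the largest proper $H$-ideal of $A$. Being the
kernel of a bilinear form, it is compatible with extension of $L$. For $L = k(x)$ we denote its
preimage in $S_x$ by $\n_x$. This is the largest proper $H$-ideal of $S_x$, and we set
$\Omega_x := \Spec S_x / \n_x$.

By \ref{invariant}, every invariant closed subset which meets $\Spec S_x$ contains $\Omega_x$.
Hence $H(K)$ permutes the irreducible components of $\Omega_x$ transitively, and the closure
$Y_x$ is equidimensional.
\end{sub}

\begin{sub}\label{orbitdim}
For $w \in W$ let $o(w)$ be the dimension of the orbit of a geometric point over $w$. The
function $o$ is lower semicontinuous. By \ref{closedorbit}, over an algebraic closure of $k(x)$
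the scheme $\Omega_x$ becomes the unique closed orbit of the geometric fiber. So
$o = \dim \Omega_x$ on $\Omega_x$, and $o > \dim \Omega_x$ on the rest of $\pi^{-1}(x)$.
\end{sub}

\begin{lemma}\label{boundary}
Let $Y \subseteq W$ be an invariant closed subset whose components are permuted transitively by
$H(K)$. Let $r$ be the maximum of $o$ on $Y$, and $Y^s$ the union of all $\Omega_x \subseteq Y$
of dimension $r$.
\begin{enumerate}[(i)]
\item $Y^s = Y \cap \pi^{-1}(X')$ for an open subset $X' \subseteq X$.
\item If $\Omega_y$ meets $Y \setminus Y^s$, then $y$ is not stable.
\item If $\Omega_x \subseteq Y^s$, then no generic point of $Y_x \setminus Y^s$ is polystable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X'$ be the complement of the image of the invariant closed subset
$\{w \in Y \cap \hat{X} \mid o(w) < r\}$ of $\hat{X}$. Suppose that $Y$ meets $\pi^{-1}(x)$, so
that $\Omega_x \subseteq Y$. By \ref{orbitdim}, we have $x \in X'$ if and only if
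$\dim \Omega_x = r$, and in this case $Y \cap \pi^{-1}(x) = \Omega_x$.

(ii) The points with $o = r$ are dense in $Y$. By the semicontinuity of fiber dimension
\cite[13.1.3]{EGA}, every component of every fiber of $Y \cap \hat{X} \rightarrow X$ therefore
has dimension at least $r$. But $\dim \Omega_y < r$.

(iii) Suppose that a generic point $w$ of $Y_x \setminus Y^s$ lies in $\Omega_y$. Then
$y \notin X'$ and $\dim \Omega_y < r$. The fiber $Y_x \cap \pi^{-1}(y)$ is contained in
$Y_x \setminus Y^s$, so $w$ is the generic point of one of its components. This component lies in
$\Omega_y$. By the argument of (ii), applied to $Y_x$, it has dimension at least $r$, which is a
contradiction.
\end{proof}

\begin{sub}\label{variety}
If $W$ is a variety, we can take $Y = W$. It follows that $x$ is stable if and only if
$\dim \Omega_x = r$, that the stable points form an open set with preimage $W^s$, and that
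\begin{equation*}
\kappa(x) = \codim(Y_x \setminus W^s, Y_x) - 1 \quad \text{ for stable } x.
\end{equation*}
\end{sub}

\begin{sub}\label{coxcase}
In the Cox case, $(S_x / \n_x)_\alpha \neq 0$ if and only if
$\sh{O}(\alpha)_x \cdot \sh{O}(-\alpha)_x = R_x$, that is, if and only if $\alpha$ is Cartier at
$x$. So $S_x / \n_x$ is a twisted group algebra over $k(x)$ of the group of these classes, and
$\dim \Omega_x$ is the rank of this group. Hence $r = \dim H$, and $x$ is stable if and only if
$X$ is $\Q$-factorial at $x$.

Moreover, $W \setminus W^s$ has codimension at least two. Indeed, the sheaves $\sh{O}(\alpha)$
are reflexive and the smooth points of $X$ are stable, so $W^s$ has the same regular functions as
the normal affine variety $W$.
\end{sub}

\begin{sub}\label{injectives}
Let $J_x$ be the injective hull of $k(x)$ over $R_x$ and $\sh{J}_x$ its direct image on $X$.
Every sheaf on $X$ has a minimal injective resolution whose terms are direct sums of sheaves
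$\sh{J}_x$, and the stalks of this resolution are again minimal injective resolutions
\cite[II.7]{RD}.
\end{sub}

\begin{sub}\label{complexes}
Let $C$ be a bounded below complex with quasi-coherent cohomology on a scheme of finite type over
$K$. We write $H^i_w(C)$ for the local cohomology of the stalk $C_w$ at the maximal ideal, and
\begin{equation*}
\depth_w C := \inf\{i \mid H^i_w(C) \neq 0\} = \inf\{i \mid \Ext^i(k(w), C_w) \neq 0\}.
\end{equation*}
In particular, the zero module has infinite depth. We use three standard facts.
\begin{enumerate}[(a)]
\item If $B$ is closed and $\depth_w C \geq n$ for all $w \in B$, then $\sh{H}^i_B(C) = 0$ for
$i < n$. To see this, consider an associated point of the first nonzero $\sh{H}^i_B(C)$.
\item The map $H^i_w(\tau_{< n} C) \rightarrow H^i_w(C)$ is bijective for $i < n$ and injective
for $i = n$.
\item Let $D$ be Grothendieck duality with respect to the dualizing complex over $K$. If $C$ is
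bounded with coherent cohomology, then $DDC \cong C$, and local duality \cite[V.6]{RD} gives
\begin{equation*}
\depth_w C + \dim w = \inf\{q \mid w \in \supp \sh{H}^{-q}(DC)\}.
\end{equation*}
\end{enumerate}
\end{sub}

\section{The right adjoint and its derived functors}

That sheafification has a right adjoint follows from general category theory, but we need a
formula for it. We obtain one from Perling's construction by using isotypic components in place
of graded components. Let $S$ be a finitely generated $H$-algebra, or a localization of one at a
set of invariants, and let $R = S^H$. For an $(H, S)$-module $M$ and an $R$-module $E$ put
\begin{equation*}
\HOM_R(M, E) := \bigoplus_\lambda \Hom_R(M_\lambda, E), \qquad
\EXT^i_R(M, E) := \bigoplus_\lambda \Ext^i_R(M_\lambda, E).
\end{equation*}
By the last statement of \ref{modules}, $\HOM_R(M, E)$ is an $S$-submodule of $\Hom_R(M, E)$. With
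the contragredient action it is an $(H, S)$-module. Hence so are its right derived functors
$\EXT^i_R(M, E)$. We set $\widehat{E} := \HOM_R(S, E)$, and note that $\widehat{E}^H = E$.

\begin{lemma}\label{homlemma}
Let $M$ be a finitely generated $(H, S)$-module and $E \rightarrow I^\bullet$ an injective
resolution over $R$. There are natural isomorphisms as follows.
\begin{enumerate}[(i)]
\item $\Hom_S(M, \widehat{E}) \cong \HOM_R(M, E)$.
\item $\Ext^i_S(M, \widehat{I}^\bullet) \cong \EXT^i_R(M, E)$.
\item If $M$ is a projective module over a quotient ring $\bar{R}$ of $R$, then
\begin{equation*}
\EXT^i_R(M, E) \cong \HOM_{\bar{R}}(M, \bar{R}) \otimes_{\bar{R}} \Ext^i_R(\bar{R}, E).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides are submodules of $\Hom_S(M, \Hom_R(S, E)) = \Hom_R(M, E)$. Choose an equivariant
surjection $V \otimes S \rightarrow M$. A map belongs to the left side if and only if its
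pullback to $V \otimes S$ kills almost all $V \otimes S_\lambda$. It belongs to the right side if
and only if its pullback kills almost all $(V \otimes S)_\lambda$. These conditions are
equivalent by \ref{modules}.

(ii) Resolve $M$ by modules of the form $V \otimes S$, which are free over $S$. As
$\HOM_R(-, I^j)$ is exact, (i) gives $\Ext^p_S(M, \widehat{I}^j) = 0$ for $p > 0$. So the left
side is the cohomology of $\Hom_S(M, \widehat{I}^\bullet) = \HOM_R(M, I^\bullet)$.

(iii) Each $M_\lambda$ is finitely generated and projective over $\bar{R}$. Therefore
$\HOM_R(M, I^\bullet) = \HOM_{\bar{R}}(M, \bar{R}) \otimes_{\bar{R}} \Hom_R(\bar{R}, I^\bullet)$,
and the first factor is flat over $\bar{R}$.
\end{proof}

Since the $S_\lambda$ are finitely presented over $R$, the functor $E \mapsto \widehat{E}$
commutes with direct sums and with flat base change on $R$. For a sheaf $\sh{E}$ on $X$, the
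modules obtained on the charts therefore glue to an $H$-equivariant sheaf on $\hat{X}$.

\begin{definition}
The direct image on $W$ of this sheaf is the {\em lifting} $\lift{E}$ of $\sh{E}$. If
$\sh{E} \rightarrow \sh{I}^\bullet$ is a minimal injective resolution, we write
$C(\sh{E}) := \lift{I}^\bullet$ and $\lift{E}^{(i)} := \sh{H}^i(C(\sh{E}))$.
\end{definition}

\begin{theorem}\label{adjoint}
Lifting is right adjoint to sheafification, and the counit is an isomorphism. Suppose that $H$ is
normal in an affine group scheme $G$ of finite type whose action on $W$ extends that of $H$ and
preserves $\hat{X}$. Then the same holds for $G$-equivariant sheaves on $W$ and
$G/H$-equivariant sheaves on $X$.
\end{theorem}

\begin{proof}
Taking invariants in Lemma \ref{homlemma} (i) shows that $\psi \mapsto \psi^H$ is a bijection
$\Hom_S^H(M, \widehat{E}) \rightarrow \Hom_R(M^H, E)$ for finitely generated $M$. By passing to
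colimits it is one for all $M$. These bijections glue over the charts. As direct image is right
adjoint to restriction to $\hat{X}$, the first assertion follows.

Let $A$ be a finitely generated $K$-algebra. The first assertion applies to
$W_A = W \times \Spec A$, and lifting commutes with this flat base change. An element
$g \in G(A)$ normalizes $H_A$. So $g^*$ is an autoequivalence of the category of $H$-equivariant
sheaves on $W_A$. It commutes with sheafification and hence with its right adjoint. If $\sh{E}$
is $G/H$-equivariant, there is therefore a unique $H$-equivariant isomorphism
$g^* \lift{E}_A \rightarrow \lift{E}_A$ which sheafifies to the given
$g^* \sh{E}_A \rightarrow \sh{E}_A$. An $H$-equivariant map to $\lift{E}_A$ is determined by its
sheafification. It follows that these isomorphisms are functorial in $A$, satisfy the cocycle
condition, and extend the $H$-structure. For the same reason, an $H$-equivariant map from a
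$G$-equivariant sheaf to $\lift{E}$ commutes with $g$ if and only if its sheafification does.
\end{proof}

\begin{remark}\label{global}
If $W$ is affine, then $\lift{E}^{(i)}$ corresponds to the module
$\bigoplus_\lambda \Ext^i_X\big((\pi_* \sh{O}_{\hat{X}})_\lambda, \sh{E}\big)$. In the Cox case
this is $\bigoplus_\alpha \Ext^i_X(\sh{O}(-\alpha), \sh{E})$, and for $i = 0$ we recover the
functor of \cite{Perling}. The sheaf underlying $\lift{E}$ does not depend on $G$, so we
disregard $G$ until Section \ref{toricsection}. Linear reductivity cannot simply be omitted from
Theorem \ref{adjoint}: if $W$ is a point, the existence of a right adjoint forces
$V \mapsto V^H$ to be exact.
\end{remark}

Next we study the liftings of injectives. We call an $S_x$-module {\em $\n_x$-torsion} if each of
its elements is killed by a power of $\n_x$.

\begin{lemma}\label{injlemma}
Let $x \in X$ and $w \in W$.
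\begin{enumerate}[(i)]
\item The $(H, S_x)$-module $\widehat{J}_x$ is $\n_x$-torsion.
\item If $w \notin \Omega_x$, then $H^p_w(\lift{J}_x) = 0$ for all $p$.
\item If $w \in \Omega_x$ and $N \neq 0$ is an $\n_x$-torsion $(H, S_x)$-module, then
$H^p_w(N) \neq 0$ if and only if $p = \codim(w, Y_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N \subseteq \widehat{J}_x$ be a finitely generated $(H, S_x)$-submodule. The support of
$\bigcap_k \n_x^k N$ is closed and invariant, and it misses $\Omega_x$ by Krull's intersection
theorem. So the intersection is zero. The module $N^H \subseteq J_x$ has finite length, hence
$(\n_x^k N)^H = N^H \cap \n_x^k N = 0$ for large $k$. By adjointness, the inclusion
$\n_x^k N \rightarrow \widehat{J}_x$ is then zero.

(ii) The sheaf $\lift{J}_x$ is the direct image of $\widehat{J}_x$ under the affine morphism
$\Spec S_x \rightarrow W$. If $w \in \Spec S_x$, its stalk at $w$ is zero by (i). Otherwise the
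stalk is a module over an $\sh{O}_{W, w}$-algebra in which $\m_w$ generates the unit ideal. Its
\v{C}ech complex on generators of $\m_w$ is then exact.

(iii) Put $e = \codim(w, Y_x) = \dim \sh{O}_{\Omega_x, w}$. If $N$ is finitely generated, its
support is $\Omega_x$ by \ref{closedorbit}. The locus where $N$ is not Cohen--Macaulay is closed
and invariant, and it misses the generic points of $\Omega_x$. So it is empty, and the claim
follows. Taking direct limits, we get the vanishing for $p \neq e$ and arbitrary $N$. Hence
$H^e_w$ is exact on $\n_x$-torsion $(H, S_x)$-modules, and the nonvanishing follows from that for
a finitely generated submodule.
\end{proof}

\begin{proposition}\label{depth}
For a coherent sheaf $\sh{E}$ on $X$ and $w \in W$ we have
\begin{equation*}
\depth_w C(\sh{E}) =
\begin{cases}
\depth \sh{E}_x + \codim(w, Y_x) & \text{if } w \in \Omega_x,\\
\infty & \text{if $w$ is not polystable.}
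\end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
The second case follows from Lemma \ref{injlemma} (ii), applied to the terms of $C(\sh{E})$. Let
$w \in \Omega_x$. We may assume that $t = \depth \sh{E}_x$ is finite. Let $I^\bullet$ be the
$\m_x$-torsion subcomplex of $\sh{I}^\bullet_x$. It is termwise a direct summand, and the
complements are sums of modules $J_y$ with $y \neq x$. So
$H^i_w(C(\sh{E})) = H^i_w(\widehat{I}^\bullet)$ by Lemma \ref{injlemma} (ii). By parts (i) and
(iii), the hypercohomology spectral sequence degenerates to
\begin{equation*}
H^{j + e}_w(\widehat{I}^\bullet) = H^e_w\big(H^j(\widehat{I}^\bullet)\big), \qquad
e = \codim(w, Y_x),
\end{equation*}
and this module is zero if and only if $H^j(\widehat{I}^\bullet) = 0$. By minimality $I^j = 0$
for $j < t$, while
$H^t(\widehat{I}^\bullet)^H = H^t(I^\bullet) = H^t_{\m_x}(\sh{E}_x) \neq 0$.
\end{proof}

\section{Coherence}

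We begin on the charts, where we show that stability is what decides about finite generation.

\begin{lemma}\label{generic}
Let $x$ be a point of a chart, given by a prime $\p \subset R$. Let $\n \subset S$ be the
preimage of $\n_x$, and put $\bar{S} = S / \n$ and $\bar{R} = R / \p = \bar{S}^H$. Assume that
all points of $\Spec \bar{S}$ are polystable. Then the map
\begin{equation*}
\theta: \bar{S} \longrightarrow \HOM_{\bar{R}}(\bar{S}, \bar{R})
\end{equation*}
which sends $1$ to the Reynolds operator becomes bijective after inverting some
$f \in R \setminus \p$.
\end{lemma}

\begin{proof}
By generic freeness we may assume that $\bar{S}$ is free over $\bar{R}$. Let $A$ be the quotient
of $\bar{S}$ by a minimal prime, so that $\bar{R} \subseteq A$. The action gives a homomorphism
of finitely generated $A$-algebras
\begin{equation*}
a: \bar{S} \otimes_{\bar{R}} A \longrightarrow K[H] \otimes_K A.
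\end{equation*}
Over the fraction field $L$ of $A$, its kernel is a proper $H$-ideal of
$(S_x / \n_x) \otimes_{k(x)} L$, and so it is zero by \ref{closedorbit}. By
\cite[Lemma 8.1]{HR}, the cokernel of a homomorphism of finitely generated algebras over a
Noetherian domain is generically free over that domain. So, after inverting a nonzero element of
$A$, the map $a$ is a split injection of $A$-modules.

Thus, for all closed points $w$ of a dense open subset of $\Spec A$ and $y = \pi(w)$, the orbit
map of $w$ induces an injection $\bar{S} \otimes k(y) \rightarrow K[H]$. As $w \in \Omega_y$,
this map kills $\n_y$. Hence $\bar{S} \otimes k(y) = S_y / \n_y$, and $\theta \otimes k(y)$ is
injective by \ref{closedorbit}. It maps the finite-dimensional space
$\bar{S}_\lambda \otimes k(y)$ to the dual of $\bar{S}_{\lambda^*} \otimes k(y)$. Comparing
dimensions for $\lambda$ and $\lambda^*$ shows that it is bijective.

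The points $y$ so obtained include all closed points of some $\Spec \bar{R}_f \neq \emptyset$. On
each isotypic component, $\theta$ is a map of finitely generated projective modules, so it is
bijective over $\bar{R}_f$.
\end{proof}

\begin{proposition}\label{stable}
On a chart, let $E$ be a finitely generated $R$-module and $M$ a finitely generated
$(H, S)$-module whose support consists of polystable points. Then $\EXT^i_R(M, E)$ is a finitely
generated $S$-module for every $i$.
\end{proposition}

\begin{proof}
We use Noetherian induction on the closed set $\pi(\supp M)$, the case $M = 0$ being trivial. Let
$x$ be a generic point of this set, keep the notation of Lemma \ref{generic}, and put
$N = \EXT^i_R(M, E)$.

We first find $f \in R \setminus \p$ such that $N_f$ is finitely generated over $S_f$. The
support of $M \otimes_R R_x$ lies in the fiber over $x$ and consists of polystable points, so it
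equals $\Omega_x$. In particular $\Spec \bar{S} \subseteq \supp M$, and Lemma \ref{generic}
applies. After inverting a suitable $f$, we have $\n^k M = 0$ for some $k$, each
$M' = \n^j M / \n^{j + 1} M$ is free over $\bar{R}$, and $\theta$ is bijective. By Lemma
\ref{homlemma} (iii) and (i),
\begin{equation*}
\EXT^i_R(M', E) \cong \Hom_{\bar{S}}(M', \bar{S}) \otimes_{\bar{R}} \Ext^i_R(\bar{R}, E).
\end{equation*}
This is finitely generated, and by the long exact sequences so is $N_f$.

Now return to the original rings. The induction hypothesis applies to the kernel $M_1$ and the
cokernel $M_2$ of $f: M \rightarrow M$. Multiplication by $f$ on $N$ factors as
$N \rightarrow \EXT^i_R(fM, E) \rightarrow N$. The cokernels of these two maps embed into
$\EXT^{i + 1}_R(M_2, E)$ and $\EXT^i_R(M_1, E)$. Hence $N / fN$ is finitely generated.

We can therefore choose a finitely generated $(H, S)$-submodule $N' \subseteq N$ with
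$N'_f = N_f$ and $N' + fN = N$. Every isotypic component $Q$ of $N / N'$ is a finitely generated
$R$-module with $Q_f = 0$ and $fQ = Q$. So $Q = 0$, and $N = N'$.
\end{proof}

For a coherent sheaf $\sh{E}$, let $C_x$ be the restriction of $C(\sh{E})$ to $\Spec S_x$. Lemma
\ref{homlemma} (ii) and (iii) give isomorphisms of $S_x$-modules
\begin{equation}\label{bass}
\Ext^j_{S_x}(S_x / \m_x S_x, C_x) \cong
\widehat{k(x)} \otimes_{k(x)} \Ext^j_{R_x}(k(x), \sh{E}_x).
\end{equation}

\begin{lemma}\label{nonstable}
If $x$ is not stable, then $\widehat{k(x)}$ is not finitely generated over $S_x$.
\end{lemma}

\begin{proof}
The module $\widehat{k(x)} = \HOM_{k(x)}(S_x / \m_x S_x, k(x))$ has annihilator $\m_x S_x$, and
it is $\n_x$-torsion by Lemma \ref{injlemma} (i). If it is finitely generated, then a power of
$\n_x$ lies in $\m_x S_x$, which means that $x$ is stable.
\end{proof}

The next lemma is a variant of Grothendieck's finiteness theorem for complexes which are not
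assumed to be coherent. Its proof is the usual duality argument (compare \cite[VIII]{SGA2} and
\cite{AB}).

\begin{lemma}\label{criterion}
Let $C$ be a bounded below complex with quasi-coherent cohomology on a scheme $Y$ of finite type
over $K$, and let $n \in \Z$. For points $v \neq w$ with $w \in \overline{v}$ consider the
inequality
\begin{equation}\label{ineq}
\depth_v C + \dim v - \dim w > n.
\end{equation}
\begin{enumerate}[(i)]
\item If $\sh{H}^i(C)$ is coherent for $i < n$ and $\depth_w C = \infty$, then \eqref{ineq}
holds.
\item Let $U \subseteq Y$ be open with complement $B$. Assume that $C|_U$ has coherent
cohomology, that $\depth_w C \geq n$ for all $w \in B$, and that \eqref{ineq} holds for all
$v \in U$ and $w \in \overline{v} \cap B$. Then $\sh{H}^i(C)$ is coherent for $i < n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C' = \tau_{< n} C$. By \ref{complexes} (b), $\depth_v C$ and $\depth_v C'$ are either equal
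or both at least $n$. So \eqref{ineq} holds for $C$ if and only if it holds for $C'$.

(i) By \ref{complexes} (b) we have $\depth_w C' > n$. As supports of coherent sheaves are closed,
\ref{complexes} (c) gives $\depth_w C' + \dim w \leq \depth_v C' + \dim v$.

(ii) Let $u: U \rightarrow Y$ be the inclusion. By \ref{complexes} (a), for $i < n$ the sheaf
$\sh{H}^i(C)$ embeds into $R^i u_*(C|_U) = R^i u_*(C'|_U)$. Extend
$N_q = \sh{H}^{-q}(D(C'|_U))$ to a coherent sheaf $\bar{N}_q$ on $Y$ whose support is the closure
of $\supp N_q$, and put $P_q = D(\bar{N}_q[q])$. By biduality, $C'|_U$ is a finite iterated
extension of the complexes $P_q|_U$. So it suffices to show that $R^i u_*(P_q|_U)$ is coherent
for $i < n$.

A point $w \in B \cap \supp \bar{N}_q$ is a specialization of some $v \in \supp N_q$. By
\ref{complexes} (c),
\begin{equation*}
\depth_w P_q = q - \dim w \geq \depth_v C' + \dim v - \dim w > n.
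\end{equation*}
At the other points of $B$, the complex $P_q$ is exact. Hence $\sh{H}^i_B(P_q) = 0$ for
$i \leq n$, and $R^i u_*(P_q|_U) \cong \sh{H}^i(P_q)$ is coherent for $i < n$.
\end{proof}

We can now prove the main result. We write
$\fin(\sh{E}) := \inf\{i \mid \lift{E}^{(i)} \text{ is not coherent}\}$, and $\kappa$ is the
function defined in \eqref{kappa}.

\begin{theorem}\label{main}
For every coherent sheaf $\sh{E}$ on $X$,
\begin{equation*}
\fin(\sh{E}) = \inf_{x \in X} \big(\depth \sh{E}_x + \kappa(x)\big).
\end{equation*}
\end{theorem}

\begin{proof}
Put $C = C(\sh{E})$ and let $n$ be an integer. We show that $\sh{H}^i(C)$ is coherent for all
$i < n$ if and only if
\begin{equation}\label{condition}
\depth \sh{E}_x + \kappa(x) \geq n \quad \text{ for all } x \in X.
\end{equation}

Assume first that $\sh{H}^i(C)$ is coherent for $i < n$. Then the left side of \eqref{bass} is
finitely generated for $j < n$. If $x$ is not stable, Lemma \ref{nonstable} gives
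$\Ext^j(k(x), \sh{E}_x) = 0$ for $j < n$, so $\depth \sh{E}_x \geq n$. If $x$ is stable, let
$w \in Y_x$ be any point which is not polystable, and let $v$ be a generic point of $\Omega_x$
with $w \in \overline{v}$. By Proposition \ref{depth}, $\depth_w C = \infty$ and
$\depth_v C = \depth \sh{E}_x$. So Lemma \ref{criterion} (i) gives
$\depth \sh{E}_x + \codim(w, Y_x) > n$. This proves \eqref{condition}.

Conversely, assume \eqref{condition}. Let $Y \subseteq W$ be a closed $H$-subscheme whose
underlying set is the union of the $H(K)$-translates of an irreducible component of $W$. Consider
$C_Y = R\sh{H}om_W(\sh{O}_Y, C)$ as a complex on $Y$. For every coherent $\sh{O}_Y$-module
$\sh{M}$ we have $R\sh{H}om_W(\sh{M}, C) = R\sh{H}om_Y(\sh{M}, C_Y)$, and $\sh{O}_W$ has a finite
filtration whose quotients are such modules for various $Y$. So it suffices to show that
$\sh{H}^i(C_Y)$ is coherent for $i < n$. The same adjunction shows that
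$\depth_w C_Y = \depth_w C$ for $w \in Y$. We check the three hypotheses of Lemma \ref{criterion}
(ii) for $C_Y$, the open set $U = Y^s$ of Lemma \ref{boundary}, and $B = Y \setminus Y^s$.

Over a chart contained in $X'$, all points of $Y$ are polystable. So $C_Y|_U$ has coherent
cohomology by Lemma \ref{homlemma} (ii) and Proposition \ref{stable}.

By Lemma \ref{boundary} (ii), a point $w \in B$ either is not polystable, or lies in some
$\Omega_y$ with $\kappa(y) = 0$. In both cases $\depth_w C \geq n$ by Proposition \ref{depth} and
\eqref{condition}.

Finally, let $v \in \Omega_x \subseteq U$ and $w \in \overline{v} \cap B$. By Proposition
\ref{depth}, the left side of \eqref{ineq} equals $\depth \sh{E}_x + \codim(w, Y_x)$. So it is
enough to see that $\codim(w, Y_x) \geq \kappa(x) + 1$. If $x$ is not stable, this holds because
$w \neq v$. If $x$ is stable, it holds because $w$ is a specialization of a generic point of
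$Y_x \setminus Y^s$, and that point is not polystable by Lemma \ref{boundary} (iii).
\end{proof}

The points of depth zero are the associated points. Together with \ref{variety} and
\ref{coxcase}, this gives the criterion for the lifting itself.

\begin{corollary}\label{degreezero}
The lifting of a coherent sheaf $\sh{E}$ is coherent if and only if $\kappa(x) \geq 1$ for every
associated point $x$ of $\sh{E}$. In the Cox case, $\kappa(x) \geq 1$ means that $X$ is
$\Q$-factorial at $x$ and that $Y_x \setminus W^s$ has codimension at least two in
$Y_x = \overline{\pi^{-1}(x)}$, where $W^s$ is the preimage of the $\Q$-factorial locus.
\end{corollary}

A coherent sheaf on a variety satisfies $(S_k)$ if its depth at every point $x$ is at least
$\min(k, \dim \sh{O}_x)$. Thus $(S_1)$ means torsion free, and on a normal variety $(S_2)$ means
reflexive. By \ref{coxcase}, the following statement contains \cite[Theorem 4.4]{Perling}.

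\begin{corollary}\label{serre}
Let $W$ be a variety, $b = \codim(W \setminus W^s, W)$, and let $\sh{E} \neq 0$ be a coherent
sheaf on $X$ which satisfies $(S_k)$ for some $k \geq 1$.
\begin{enumerate}[(i)]
\item If $b \geq 1$, then $\min(k, b - 1) \leq \fin(\sh{E}) \leq b - 1$.
\item $\lift{E}$ is coherent if and only if $b \geq 2$. In this case $\lift{E}$ is torsion free,
and it is reflexive if $W$ is normal and $\sh{E}$ is reflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) At the generic point of $X$, the depth of $\sh{E}$ is zero and $\kappa = b - 1$. This gives
the upper bound. For any $x$, a generic point of $\pi^{-1}(x)$ has codimension at most $\dim R_x$
in $W$. So $\dim R_x \geq b$ if $x$ is not stable, and $\dim R_x + \kappa(x) \geq b - 1$ by
\ref{variety} if $x$ is stable. This gives the lower bound.

(ii) If $b = 0$, then $\kappa = 0$ everywhere. Otherwise the first claim follows from (i). Now
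let $b \geq 2$ and $k \leq 2$. We claim that
$\depth_w C(\sh{E}) \geq \min(k, \dim \sh{O}_{W, w})$ for all $w$. By Proposition \ref{depth} we
may assume $w \in \Omega_x$. If $x$ is not stable, the claim follows from $\dim R_x \geq 2$. If
$x$ is stable, it follows from $\dim \sh{O}_{W, w} \leq \dim R_x + \codim(w, Y_x)$. By
\ref{complexes} (b), $\lift{E} = \tau_{< 1} C(\sh{E})$ therefore satisfies $(S_k)$.
\end{proof}

\begin{corollary}\label{section}
The following are equivalent.
\begin{enumerate}[(i)]
\item Sheafification has a right adjoint as a functor between categories of coherent sheaves.
\item $\lift{E}$ is coherent for every coherent $\sh{E}$.
\item $\lift{E}^{(i)}$ is coherent for every coherent $\sh{E}$ and every $i$.
\item All points of $X$ are stable and $\hat{X}$ is closed in $W$.
\end{enumerate}
In the Cox case, these conditions hold if and only if $X$ is affine and $\Q$-factorial.
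\end{corollary}

\begin{proof}
If (iv) holds, then $\kappa = \infty$ everywhere, which gives (iii). Clearly (iii) implies (ii),
and (ii) implies (i) by Theorem \ref{adjoint}. A right adjoint $L$ as in (i) comes with a map
$L\sh{E} \rightarrow \lift{E}$ which induces bijections on $\Hom^H(\sh{F}, -)$ for all coherent
equivariant $\sh{F}$. Every equivariant sheaf is the union of its coherent equivariant subsheaves
\cite[Proposition 15.4]{LM}, so this map is an isomorphism and (ii) holds.

Assume (ii). Taking $\sh{E} = \sh{O}_{\overline{x}}$ gives $\kappa(x) \geq 1$ for all $x$. So all
points are stable, and $Y_x \cap \hat{X} = \pi^{-1}(\overline{x})$. If $\hat{X}$ is not closed,
choose $x$ of minimal dimension with $Y_x \not\subseteq \hat{X}$, and a nonempty affine open
subset $V \subseteq \overline{x}$. Then $\pi^{-1}(V)$ is a dense affine open subset of $Y_x$, so
its complement has pure codimension one \cite[21.12.7]{EGA}. This complement is the disjoint
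union of $Y_x \setminus \hat{X}$ and $\pi^{-1}(\overline{x} \setminus V)$. Both are closed in
$W$, the second by the minimality of $x$. Hence $\kappa(x) = 0$, a contradiction.

In the Cox case, $\hat{X}$ is closed in $W$ if and only if $\hat{X} = W$, that is, if and only if
$X$ is affine.
\end{proof}

If $W$ is smooth, the behavior in large degrees is also determined by the stalks, with injective
dimension in the role of depth.

\begin{theorem}\label{large}
Let $W$ be a smooth variety of dimension $s$. For a coherent sheaf $\sh{E}$ on $X$ the following
are equivalent.
\begin{enumerate}[(i)]
\item $\lift{E}^{(i)}$ is coherent for all $i > \dim X$.
\item $\lift{E}^{(i)}$ is coherent for $2s + 1$ consecutive values of $i \geq 0$.
\item $\sh{E}_x$ has finite injective dimension for every $x$ with $\kappa(x) < \infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume that $\lift{E}^{(i)}$ is coherent for $a \leq i \leq a + 2s$,
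where $a \geq 0$, and let $\kappa(x) < \infty$ and $\sh{E}_x \neq 0$. By
\cite[Theorem 1.1]{FFGR}, $\Ext^j(k(x), \sh{E}_x) \neq 0$ for all $j$ between the depth and the
injective dimension of $\sh{E}_x$. As $a + s \geq \depth \sh{E}_x$, it suffices for (iii) to show
that this module is zero for $j = a + s$. The ring $S_x$ has global dimension at most $s$. So only
the modules $H^i(C_x)$ with $a \leq i \leq a + s$ contribute to the left side of \eqref{bass},
which is therefore finitely generated. If $x$ is not stable, we are done by Lemma
\ref{nonstable}.

If $x$ is stable, choose $w \in Y_x$ which is not polystable, and a regular system of parameters
$f_1, \dots, f_e$ at $w$. Put $P_0 = C(\sh{E})_w$ and let $P_l$ be the cone of $f_l$ on
$P_{l - 1}$. Then $P_e$ is a shift of $R\Hom(k(w), P_0)$, which is exact by Proposition
\ref{depth}. The exact sequences
\begin{equation*}
0 \longrightarrow H^i(P_{l - 1}) / f_l H^i(P_{l - 1}) \longrightarrow H^i(P_l)
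\longrightarrow H^{i + 1}(P_{l - 1})
\end{equation*}
show that $H^i(P_l)$ is finitely generated for $a \leq i \leq a + 2s - l$. By Nakayama's lemma
and descending induction on $l$, they then give $H^i(P_0) = 0$ for $a \leq i \leq a + s$. For
these $i$, the support of $\lift{E}^{(i)}$ is closed and invariant and does not contain $Y_x$. By
\ref{closedorbit} it misses $\Spec S_x$. So the left side of \eqref{bass} is zero for
$j = a + s$, and (iii) follows.

Assume (iii), and let $Z$ be the set of points where $\sh{E}$ has infinite injective dimension.
It is closed, being the locus where $D\sh{E}$ is not perfect. Every $x \in Z$ is stable and
satisfies $Y_x \subseteq \hat{X}$. Hence $\pi^{-1}(Z)$ is the union of the $Y_x$ for the generic
points $x$ of $Z$. So it is closed in $W$, and it lies in $W^s$. On $W^s$, all $\lift{E}^{(i)}$
are coherent by Proposition \ref{stable}. A finite injective dimension over $R_x$ is at most
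$\dim R_x$, so for $i > \dim X$ the sheaf $\sh{I}^i$ is a sum of sheaves $\sh{J}_x$ with
$x \in Z$. By Lemma \ref{injlemma} (i), $\lift{I}^i$ and $\lift{E}^{(i)}$ then vanish on
$W \setminus \pi^{-1}(Z)$. This proves (i).
\end{proof}

\begin{remark}
Smoothness is needed in Theorem \ref{large}. Let $W$ be the affine cone over a singular
projective variety $X$, with $H = \mathbb{G}_m$ and $\hat{X}$ the complement of the vertex. Then
$\kappa$ is finite everywhere, but $\lift{E}^{(i)} = \bigoplus_k H^i(X, \sh{E}(k))$ vanishes for
$i > \dim X$ and every $\sh{E}$.
\end{remark}

The stalks determine the first degree in which coherence fails, but not the single degrees after
it.

\begin{example}\label{nonlocal}
Let $1 \leq p < i < q$, and let $X = \mathbb{P}^p \times \mathbb{P}^q$ with its Cox presentation.
Let $\sh{E}$ be the pullback of the sheaf of $(i - p)$-forms on $\mathbb{P}^q$, and $\sh{F}$ the
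trivial bundle of the same rank. These sheaves are locally isomorphic, and
$\fin(\sh{E}) = \fin(\sh{F}) = p$ by Corollary \ref{serre}. By Remark \ref{global} and the
K\"unneth formula, $\lift{F}^{(i)} = 0$. On the other hand, $\lift{E}^{(i)}$ contains
$H^p(\mathbb{P}^p, \sh{O}(a)) \neq 0$ in degree $(a, 0)$ for every $a < -p$, so it is not
finitely generated.
\end{example}

\section{The toric case}\label{toricsection}

Let $X$ be a toric variety with torus $T$, character lattice $M$ and fan $\Delta$, and assume
that $X$ has no torus factor. We use the presentation of \cite{Cox}, in which
$W = \Spec K[z_\rho \mid \rho \in \Delta(1)]$. A {\em toric sheaf} is a $T$-equivariant sheaf.

\begin{sub}\label{toricsetup}
We write $l_\rho \in M^*$ for the primitive vector of a ray $\rho$. For $\sigma \in \Delta$, let
$U_\sigma = \Spec K[\sigma_M]$ be the corresponding chart and $x_\sigma$ the generic point of the
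corresponding $T$-orbit. The sets $\sigma(1)$, for the simplicial cones $\sigma \in \Delta$, form
a simplicial complex $\Delta_s$ on $\Delta(1)$. We put $\kappa(\sigma) := 0$ if $\sigma$ is not
simplicial, and otherwise
\begin{equation*}
\kappa(\sigma) := \inf\big\{\, |I| - 1 \;\big|\; I \subseteq \Delta(1) \setminus \sigma(1),\
\sigma(1) \cup I \notin \Delta_s \big\}.
\end{equation*}
\end{sub}

\begin{theorem}\label{toric}
For a coherent toric sheaf $\sh{E}$ we have
\begin{equation*}
\fin(\sh{E}) = \min_{\sigma \in \Delta} \big(\depth \sh{E}_{x_\sigma} + \kappa(\sigma)\big).
\end{equation*}
In particular, $\lift{E}$ is finitely generated if and only if
$\sigma(1) \cup \{\rho\} \in \Delta_s$ for every associated point $x_\sigma$ of $\sh{E}$ and
every $\rho \in \Delta(1)$.
\end{theorem}

\begin{proof}
By \ref{coxcase}, the points in the orbit of $\sigma$ are stable if and only if $\sigma$ is
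simplicial. In that case the preimage of the orbit is the set where exactly the $z_\rho$ with
$\rho \in \sigma(1)$ vanish. So $Y_{x_\sigma} = V(z_\rho \mid \rho \in \sigma(1))$, and $W^s$
consists of the points whose set of vanishing coordinates belongs to $\Delta_s$. By
\ref{variety}, $\kappa(x_\sigma) = \kappa(\sigma)$.

It remains to see that $\depth \sh{E}_x + \kappa(x)$ takes its minimum over the orbit of $\sigma$
at $x_\sigma$. By \ref{complexes} (c), the function $\delta(x) = \depth \sh{E}_x + \dim x$ has
closed sublevel sets. These are $T$-invariant, so $\delta$ is constant on the orbit. This settles
the case where $\sigma$ is not simplicial. If $\sigma$ is simplicial, then
$\dim Y_x = \dim x + \dim H$, and with $\dim \emptyset = -\infty$ we get
\begin{equation*}
\depth \sh{E}_x + \kappa(x) = \delta(x) + \dim H - 1 - \dim (Y_x \setminus W^s).
\end{equation*}
The claim follows from $Y_x \subseteq Y_{x_\sigma}$.
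\end{proof}

\begin{example}
Let $\Delta$ consist of the cone over a square and its faces, as in \cite[Example 5.6]{Perling}.
Then $\Delta_s$ is a $4$-cycle. So $\kappa = 1$ for the zero cone and $\kappa = 0$ for all other
cones. A coherent toric sheaf $\sh{E} \neq 0$ therefore has finitely generated lifting if and
only if it is torsion free, and in that case $\lift{E}^{(1)}$ is never finitely generated. The
residue field and the maximal ideal, treated in \cite{Perling}, are instances of these two
statements.
\end{example}

\begin{example}
Let $X$ be complete of dimension $d > 0$. Every $Y_x$ contains the origin, which is not in
$\hat{X}$, so $\kappa$ is finite everywhere. Let $\sh{E}$ be coherent, toric or not. If $\sh{E}$
has finite injective dimension, then $\lift{E}^{(i)} = 0$ for $i > d$. Otherwise, by Theorem
\ref{large}, infinitely many $\lift{E}^{(i)}$ are not finitely generated. In particular, $X$ is
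Gorenstein if and only if almost all $\lift{O}_X^{(i)}$ are finitely generated.
\end{example}

For toric sheaves we can also treat each degree separately. In view of Example \ref{nonlocal}
this requires global data, which we take from an equivariant injective resolution. The method
parallels the treatment of graded local cohomology in \cite{HM}.

\begin{sub}\label{toricinjectives}
For $\sigma \in \Delta$ and $m \in M$, let $\sh{J}(\sigma, m)$ be the direct image from
$U_\sigma$ of the graded injective module $K[m - \sigma_M]$. It represents the exact functor
$\sh{F} \mapsto \Gamma(U_\sigma, \sh{F})_m^*$ on toric sheaves, so it is injective among these.
For a finitely generated graded module in the first argument, graded and ungraded $\Ext$ agree.
By Remark \ref{global}, $\sh{J}(\sigma, m)$ is therefore acyclic for lifting.

A finitely generated $M$-graded $K[\sigma_M]$-module has a resolution by finite sums of modules
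$K[m - \tau_M]$, where $\tau$ is a face of $\sigma$ (see \cite{GW} and \cite[Chapter 11]{MS}).
Apply this to the terms of the \v{C}ech resolution of a coherent toric sheaf $\sh{E}$ for the
cover $\{U_\sigma\}$, and form iterated mapping cones. We obtain an equivariant quasi-isomorphism
$\sh{E} \rightarrow \sh{G}^\bullet$ to a bounded below complex of finite sums of sheaves
$\sh{J}(\sigma, m)$. Thus $\lift{E}^{(i)} = H^i(\lift{G}^\bullet)$. In particular, these modules
are $\Z^{\Delta(1)}$-graded, and they agree with the equivariant right derived modules of
\cite[Remark 5.5]{Perling}.
\end{sub}

\begin{sub}\label{pieces}
For $c \in \Z^{\Delta(1)}$, the component of degree $c$ of the lifting is
$\Hom^T(\sh{O}(-c), -)$, where $\Gamma(U_\sigma, \sh{O}(-c))$ is spanned by the characters $m$
with
\begin{equation}\label{halfspaces}
c_\rho \leq l_\rho(m) \quad \text{ for all } \rho \in \sigma(1).
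\end{equation}
So $\lift{G}^\bullet_c$ is a complex of finite-dimensional vector spaces, with one basis vector
for each summand $\sh{J}(\sigma, m)$ of $\sh{G}^\bullet$ which satisfies \eqref{halfspaces}.
Multiplication by $z_\rho$ raises $c_\rho$ by one. It preserves the basis vectors for which
\eqref{halfspaces} remains true and kills the others.
\end{sub}

\begin{proposition}\label{test}
Let $\sh{E}$ be a coherent toric sheaf and $i \geq 0$. Choose an integer $t > 0$ such that
$|l_\rho(m)| < t$ for all summands $\sh{J}(\sigma, m)$ of $\sh{G}^{i - 1}$, $\sh{G}^i$,
$\sh{G}^{i + 1}$ and all $\rho \in \sigma(1)$. Then the graded components of $\lift{E}^{(i)}$
have bounded dimension. The module $\lift{E}^{(i)}$ is finitely generated if and only if
$H^i(\lift{G}^\bullet_c) = 0$ for every $c \in \{-t, \dots, t\}^{\Delta(1)}$ which has a
coordinate equal to $-t$.
\end{proposition}

\begin{proof}
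By \ref{pieces}, multiplication by $z_\rho$ maps $\lift{E}^{(i)}_c$ bijectively onto the next
component whenever $|c_\rho| \geq t$. So $\lift{E}^{(i)}_c \cong \lift{E}^{(i)}_{c'}$, where $c'$
is the point of the box $\{-t, \dots, t\}^{\Delta(1)}$ nearest to $c$. This gives the first
claim. If the vanishing condition holds, then all coordinates of a degree of $\lift{E}^{(i)}$
exceed $-t$, and the module is generated by its components in the box. If it fails, then there
are nonzero components with some $c_\rho$ arbitrarily negative, and the module is not finitely
generated.
\end{proof}

\begin{remark}
In \cite[Example 5.7]{Perling}, a module with graded components of dimension at most one has a
lifting whose components have unbounded dimension. That module is not finitely generated.
Proposition \ref{test} shows that this cannot happen for a coherent toric sheaf, in any
cohomological degree.
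\end{remark}

\begin{thebibliography}{FFGR75}

\bibitem[AB10]{AB}
D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10}
(2010), 3--29.

\bibitem[BL14]{BLH}
M.~Barakat and M.~Lange-Hegermann, \emph{Characterizing Serre quotients with no section functor
and applications to coherent sheaves}, Appl. Categ. Structures \textbf{22} (2014);
arXiv:1210.1425.

\bibitem[Cox95]{Cox}
D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom.
\textbf{4} (1995), 17--50.

\bibitem[DZ18]{DZ}
K.~Divaani-Aazar and M.~Rahro Zargar, \emph{The derived category analogues of Faltings'
local-global principle and annihilator theorems}, arXiv:1807.03056.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math.
IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[Fal81]{Faltings}
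G.~Faltings, \emph{Der Endlichkeitssatz in der lokalen Kohomologie}, Math. Ann. \textbf{255}
(1981), 45--56.

\bibitem[FFGR75]{FFGR}
R.~Fossum, H.-B. Foxby, P.~Griffith and I.~Reiten, \emph{Minimal injective resolutions with
applications to dualizing modules and Gorenstein modules}, Publ. Math. IH\'ES \textbf{45} (1975),
193--215.

\bibitem[GW78]{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, II ($\Z^n$-graded rings)}, Tokyo J. Math.
\textbf{1} (1978), 237--261.

\bibitem[Har66]{RD}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HM03]{HM}
D.~Helm and E.~Miller, \emph{Bass numbers of semigroup-graded local cohomology}, Pacific J. Math.
\textbf{209} (2003), 41--66.

\bibitem[HR74]{HR}
M.~Hochster and J.~L. Roberts, \emph{Rings of invariants of reductive groups acting on regular
rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

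\bibitem[KW11]{KW}
O.~Kedzierski and J.~A. Wi\'sniewski, \emph{Differentials of Cox rings: Jaczewski's theorem
revisited}, arXiv:1104.0685.

\bibitem[Kol15]{Kollar}
J.~Koll\'ar, \emph{Coherence of local and global hulls}, arXiv:1509.02404.

\bibitem[LM00]{LM}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[MS05]{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Math.
227, Springer, 2005.

\bibitem[Per14]{Perling}
M.~Perling, \emph{A lifting functor for toric sheaves}, Tohoku Math. J. \textbf{66} (2014);
arXiv:1110.0323.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz
locaux et globaux}, North-Holland, 1968.

\bibitem[Tak22]{Takahashi}
R.~Takahashi, \emph{Faltings' annihilator theorem and t-structures of derived categories},
arXiv:2208.04455.

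\end{thebibliography}

\end{document}
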